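\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\ee}{\mathrm{e}}

\title{Fast dynamics on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How fast can a boolean network converge to a unique fixed point when its interaction graph is prescribed? Let $k(G)$ be the best convergence time on a digraph $G$ with $n$ vertices. Gadouleau and Richard proved that logarithmic time is always possible with three states per vertex, but with two states they could bound $k(G)$ only for special families. We prove that $k(G)=O(\log n)$ for every digraph of minimum in-degree at least two. More precisely, minimum in-degree $\delta\geq 2$ gives $k(G)=O(\log n/\log\delta)$, which is optimal for all $n$ and $\delta$. We also determine $k(G)$ for every digraph, up to a polylogarithmic factor, from two obvious lower bounds: the longest path made of vertices of in-degree one, and the convergence time of the initial strong components that have only polylogarithmically many independent cycles.
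\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em boolean network} with $n$ components is a map
\[
f:\{0,1\}^n\to\{0,1\}^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)),
\]
whose iterations describe the evolution of $n$ interacting binary units. These maps are standard models of neural and gene networks \cite{MP43,K69,T73}. The {\em interaction graph} of $f$ has an arc from $u$ to $v$ whenever $f_v$ depends on $x_u$. It is often the only part of the model that can be observed, so one would like to know which behaviors it imposes and which it leaves possible.

\medskip
The simplest behavior is global convergence. The network $f$ is {\em nilpotent} if some iterate $f^k$ is constant, and the least such $k$ is its {\em class}. For a digraph $G$, let $k(G)$ be the least class of a nilpotent boolean network whose interaction graph is exactly $G$, with $k(G)=\infty$ if there is none. By a theorem of Robert \cite{R86}, every network on an acyclic digraph is nilpotent of class at most $n$.

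\medskip
Gadouleau and Richard \cite{GR16} asked whether, in the other direction, an interaction graph can prevent fast convergence. With three states per component it cannot: they obtain class $\lfloor\log_2 n\rfloor+2$ on every digraph, even with prescribed signs. With two states their results concern particular families. They prove $k(G)\leq n^2-2n+3$ if $G$ has a primitive spanning strict subgraph, $k(G)\leq 2n-1$ if $G$ is strongly connected and has a loop or a wheel (and $n\geq2$), and constant bounds for some other families, such as connected undirected graphs with $n\geq 3$. They ask which digraphs have $k(G)<\infty$ and what the value of $k(G)$ is in that case; see also \cite[Problems 7 and 8]{G20}. Later, Richard \cite{R19} obtained class $n+1$ on connected digraphs other than cycles, when the number of states of a vertex may grow with its out-degree. Boolean questions of this kind can be very hard: Bridoux, Gadouleau, Kutner and Richard \cite{BGKR26} showed that it is NEXPTIME-complete to decide whether a digraph carries a boolean network with exactly one fixed point.

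\medskip
We determine $k(G)$ up to a polylogarithmic factor, in terms of two evident obstacles. The first is a path of vertices of in-degree one, which can only relay a signal. If the longest such path has $\ell-1$ vertices, then $k(G)\geq\ell$. The second is an initial strong component, since nothing outside can influence it. Call such a component sparse if it has at most $(\lceil\log_2\ell\rceil+2)^C$ independent cycles, where $C$ is a suitable absolute constant, and let $\kappa$ be the largest value of $k$ on a sparse initial component. In Section~\ref{sec:general} we prove that every digraph satisfies
\[
\max(\ell,\kappa)\;\leq\;k(G)\;\leq\;\kappa+(\lceil\log_2\ell\rceil+2)^C\,\ell\log_2 n .
\]
Thus the rest of the digraph, however complicated, costs only a polylogarithmic factor.

\medskip
In Section~\ref{sec:log} we consider digraphs of minimum in-degree $\delta\geq 2$, for which both obstacles disappear. We prove that
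\[
k(G)=O(\log n/\log\delta),
\]
and that this is optimal for all $n$ and $\delta$. So the logarithmic convergence obtained in \cite{GR16} with three states is also available with two, on every unsigned digraph of minimum in-degree at least two. To our knowledge, no sublinear bound was known for these digraphs.

\medskip
The basic mechanism comes from \cite{GR16}. In a network of conjunctions, one negated input can create a contradiction that sends a vertex to $0$, and this $0$ then spreads. In logarithmic time, however, it may reach only a small part of the digraph. We need a contradiction close to {\em every} vertex, and a negation that serves one vertex may destroy the contradiction used by another. We therefore choose most negations at random, and treat separately the small sets of vertices in which this random choice would fail.

\section{Preliminaries}\label{sec:def}

Digraphs may have loops. Paths and cycles are directed and do not repeat vertices. {\em Strong} means strongly connected, and a strong component is {\em initial} ({\em terminal}) if no arc enters (leaves) it. The {\em cyclomatic number} of a strong digraph is its number of arcs, minus its number of vertices, plus one. A strong digraph with $z$ vertices has a strong spanning subgraph with at most $2z-2$ arcs, namely the union of an in-tree and an out-tree with the same root. Logarithms are in base two. We use Chernoff's bound in the following form: a binomial variable of mean $M$ is at most $M/2$ with probability at most $\exp(-M/8)$.

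\medskip
Throughout, $G$ is a digraph with $n\geq 2$ vertices.

\begin{definition}
We denote by $\ell=\ell(G)$ one plus the largest number of vertices in a path of $G$ whose vertices all have in-degree one, with $\ell=1$ if there is no such vertex. We set $j=\lceil\log\ell\rceil+2$.
\end{definition}

\begin{proposition}\label{pro:lower}
We have $k(G)\geq\ell$, and $k(G)\geq k(G[I])$ for every initial strong component $I$.
\end{proposition}

\begin{proof}
The identity is not constant, so $k(G)\geq 1$. If $u$ is the last vertex of a path of $\ell-1$ vertices of in-degree one, then $f^{\ell-1}_u$ is a variable or its negation, so $f^{\ell-1}$ is not constant. Finally, a network on $G$ restricts to a network on $G[I]$, and the iterates restrict accordingly.
\end{proof}

A cycle whose vertices all have in-degree one is an initial component. Every network on it is a permutation, so $k(G)=\infty$. Suppose that $G$ has no such cycle; then $\ell\leq n$. In all the networks that we construct, a vertex of in-degree one copies its in-neighbor and a source has the constant value $0$. The following digraph, which may have parallel arcs, is then more convenient than $G$.

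\begin{definition}
Let $V$ be the set of vertices whose in-degree in $G$ is not one. The {\em input digraph} $G^*$ has vertex set $V$. For each $y\in V$ and each in-neighbor $u'$ of $y$, walk backward from $u'$ until a vertex $u\in V$ is met (possibly $u=u'$), and put in $G^*$ an arc $e=(y,u)$. Its {\em length} $|e|\in\{1,\dots,\ell\}$ is the number of arcs of $G$ traversed between $y$ and $u$.
\end{definition}

Thus {\em the arcs of $G^*$ point from a vertex to its inputs}, and the out-degree of $y$ in $G^*$ is its in-degree in $G$. The length $|X|$ of a walk $X$ of $G^*$ is the sum of the lengths of its arcs. When we count its arcs instead, we speak of {\em steps}.

\medskip
To define a network on $G$, it remains to give each non-source $y\in V$ a {\em rule}, that is, a boolean function depending on all its inputs. A {\em conjunctive} rule declares each arc with tail $y$ positive or negative, and takes the conjunction of the corresponding inputs, negated for the negative arcs. Write $x^t=f^t(x)$. If $x^t_y=1$ and $t\geq|e|$, where $e=(y,u)$, then $x^{t-|e|}_u=1$ when $e$ is positive and $x^{t-|e|}_u=0$ when $e$ is negative. A walk is {\em positive} if all its arcs are. A vertex $v$ is {\em dead at time $\tau$} if $x^t_v=0$ for all $x$ and all $t\geq\tau$.

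\begin{lemma}\label{lem:dead}~
\begin{enumerate}
\item[(a)] If $X$ is a positive walk from $v$ to $u$, and $u$ is dead at time $\tau$, then $v$ is dead at time $\tau+|X|$.
\item[(b)] If $e=(y,u)$ is negative, and $X$ and $Y$ are positive walks from $v$ to $y$ and from $v$ to $u$ with $|Y|=|X|+|e|$, then $v$ is dead at time $|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x^t_v=1$ and $t\geq|X|$, then the last vertex of $X$ has value $1$ at time $t-|X|$. This gives (a). In (b), if $x^t_v=1$ and $t\geq|Y|$, then $x_u^{t-|Y|}$ equals $1$ because of $Y$, and equals $0$ because of $X$ and $e$.
\end{proof}

\section{Boolean nilpotent functions on arbitrary digraphs}\label{sec:general}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every digraph $G$. Call an initial strong component {\em sparse} if its cyclomatic number is at most $j^C$. Let $\kappa$ be the maximum of $k(G[I])$ over the sparse initial components $I$, with $\kappa=0$ if there are none. Then
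\[
\max(\ell,\kappa)\;\leq\;k(G)\;\leq\;\kappa+j^C\,\ell\log n.
\]
In particular, $k(G)$ is finite if and only if $\kappa$ is.
\end{theorem}

\begin{corollary}\label{cor:main}
If every sparse initial component is a source, as happens when $G$ is acyclic, then $\ell\leq k(G)=O(\ell\log^{C+1}n)$. Moreover, if $\ell$ is bounded, then $k(G)$ is either infinite or $O(\log n)$.
\end{corollary}

\begin{proof}
In the first case $\kappa\leq 1$. For the second, suppose that $\kappa$ is finite. A sparse initial component corresponds to at most $2j^C$ arcs of $G^*$, so it has at most $2j^C\ell$ vertices. Hence $\kappa$ is bounded in terms of $\ell$.
\end{proof}

The lower bound in Theorem~\ref{thm:main} is Proposition~\ref{pro:lower}. For the upper bound we may assume that $\kappa$ is finite, so that $G^*$ is defined. The proof needs two groups of lemmas. In Section~\ref{sec:absorbing} we show that a strong subgraph of $G^*$ with few ways out contains a set of vertices that can be killed on its own. In Section~\ref{sec:random} we show that a vertex far from such sets starts many paths, and that random signs kill a vertex that starts many paths.

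\subsection{Absorbing sets}\label{sec:absorbing}

\begin{definition}
A set $S\subseteq V$ is {\em $\tau$-absorbing} if rules can be chosen on $S$ so that all the vertices of $S$ are dead at time $\tau$, whatever the rules outside $S$.
\end{definition}

A union of disjoint $\tau$-absorbing sets is $\tau$-absorbing. We will find absorbing sets with the usual pigeonhole argument on subset sums. Say that an integer is {\em generated} by $o_1,\dots,o_q$ if it is a sum of at most $2j$ numbers of the form $\pm o_i$; the empty sum is allowed.

\begin{lemma}\label{lem:sums}
Let $z\geq 1$, and let $o_1,\dots,o_q$ be integers of absolute value at most $z\ell$. There are fewer than $4j\sqrt z$ indices $i$ such that $o_i$ is not generated by $o_1,\dots,o_{i-1}$.
\end{lemma}

\begin{proof}
Otherwise the set of these indices has at least $(4\sqrt z)^j\geq 4^jz\geq 8j\ell z$ subsets of size $j$. The corresponding sums take at most $2jz\ell+1$ values, so two subsets have the same sum. If $i$ is the largest index in their symmetric difference, then $o_i$ is generated by earlier terms, a contradiction.
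\end{proof}

Let $Z_0$ be a strong subgraph of $G^*$ with $z$ vertices and a root $\rho$. For each vertex $u$ of $Z_0$, fix paths $\alpha_u$ from $\rho$ to $u$ and $\omega_u$ from $u$ to $\rho$ in $Z_0$. If $e=(y,u)$ has both ends in $Z_0$ but is not an arc of $Z_0$, its {\em offset} is
\[
o(e)=|\alpha_y|+|e|-|\alpha_u|.
\]
We have $|o(e)|\leq z\ell$. The closed walks $\alpha_ye\,\omega_u$ and $\alpha_u\omega_u$ have length at most $2z\ell$, and their lengths differ by $o(e)$. We call them the {\em two tours} of $e$. Applying Lemma~\ref{lem:dead}(b) to $X\alpha_y$ and $Y\alpha_u$ gives the following.
\begin{equation}\label{eq:offset}
\parbox{0.86\textwidth}{\em Suppose that $e$ is negative and that the arcs of $Z_0$ are positive. If $X$ and $Y$ are positive walks from $v$ to $\rho$ with $|Y|-|X|=o(e)$, then $v$ is dead at time $|Y|+z\ell$.}
\end{equation}

\begin{lemma}\label{lem:extra}
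Let $Z$ be a strong subgraph of $G^*$ with $z$ vertices. If some strong spanning subgraph $Z_0$ omits at least $4j\sqrt z$ arcs of $Z$, then $V(Z)$ is $5jz\ell$-absorbing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sums}, the offset of some omitted arc $e$ is generated by the offsets of the others. Make $e$ negative, and make all the other arcs with tail in $Z$ positive. For each term $\pm o(e')$ of the sum, give one tour of $e'$ to $X$ and the other to $Y$, according to the sign. This produces positive closed walks $X$ and $Y$ at $\rho$, of length at most $4jz\ell$, with $|Y|-|X|=o(e)$. By \eqref{eq:offset} and Lemma~\ref{lem:dead}(a), all the vertices of $Z$ are dead at time $4jz\ell+2z\ell\leq 5jz\ell$.
\end{proof}

The next construction adapts the one used for undirected graphs in \cite{GR16}.

\begin{lemma}\label{lem:twoway}
Let $p=12j+1$, and let $y_0,\dots,y_p$ be distinct vertices of out-degree two in $G^*$, with arcs in both directions between consecutive ones. Then $\{y_0,\dots,y_p\}$ is $5jp\ell$-absorbing.
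\end{lemma}

\begin{proof}
Let $c_i\leq 2\ell$ be the length of the cycle through $y_{i-1}$ and $y_i$. Apply Lemma~\ref{lem:sums} with $z=2$ to $c_1,\dots,c_p$ and to the reversed sequence. Each application excludes fewer than $6j$ indices. So there is $1\leq i<p$ such that $c_i$ is generated by $c_1,\dots,c_{i-1}$ and $c_{i+1}$ is generated by $c_{i+2},\dots,c_p$. Let the rule of $y_i$ be the disjunction of its two inputs. Give the other vertices conjunctive rules, in which only $(y_{i-1},y_i)$ and $(y_{i+1},y_i)$ are negative.

For $g<i$, we can walk from $y_{i-1}$ to $y_g$ and back, with or without a turn around the cycle of length $c_g$. Concatenating such walks gives positive closed walks $X$ and $Y$ at $y_{i-1}$, of length at most $4jp\ell$, with $|Y|-|X|=c_i$. If $y_{i-1}$ has value $1$ at a time $t\geq|Y|$, then it has value $1$ at the times $t'=t-|Y|$ and $t'+c_i$. But its value at time $t'$ passes through the disjunction at $y_i$ and returns, negated, at time $t'+c_i$. This is a contradiction, so $y_{i-1}$ is dead at time $4jp\ell$. The same holds for $y_{i+1}$, and all the remaining vertices are dead at most $p\ell$ time units later.
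\end{proof}

Set
\[
s=(408j^2)^2,\qquad \Delta=3s.
\]
Let $D$ be a spanning subgraph of $G^*$ obtained by keeping $\Delta$ out-going arcs at each vertex that has more than $\Delta$, and all of them at the other vertices. If $W$ is a subgraph of $D$, a {\em missing arc} of $W$ is an arc of $D$ that has its tail in $W$ but is not an arc of $W$. Let $\mu(W)$ be the number of missing arcs.

\begin{lemma}\label{lem:missing}
Let $Z$ be a strong subgraph of $D$ with $z\geq s$ vertices. If no non-empty subset of $V(Z)$ is $5jz\ell$-absorbing, then $\mu(Z)\geq 2z/s$.
\end{lemma}

\begin{proof}
We use depth-first search as in \cite{T72}. Take a depth-first search tree of $Z$, and let $T_y$ be the set of descendants of $y$, including $y$. An arc leaving $T_y$ has its head earlier than $y$ in the order of discovery. Process the non-root vertices, children before parents. If no arc chosen so far leaves $T_y$, call $y$ {\em critical}, and choose for $y$ an arc of $Z$ leaving $T_y$ whose head is as early as possible. The tree and the chosen arcs form a spanning subgraph $Z_0$ in which every non-root vertex reaches an earlier one. So $Z_0$ is strong.

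All the vertices of $Z$ have out-degree at least two in $D$. Let $2z+\eta$ be the sum of these out-degrees, and let $\nu$ be the number of non-critical vertices, including the root. Then $Z$ has $2z+\eta-\mu(Z)$ arcs and $Z_0$ has $2z-1-\nu$ arcs. By Lemma~\ref{lem:extra},
\begin{equation}\label{eq:mu}
\mu(Z)\geq\nu+\eta-4j\sqrt z.
\end{equation}

Call a vertex {\em ordinary} if it has out-degree two in $D$ (hence in $G^*$), and if it and all its children are critical. Let $y$ be ordinary and let $c$ be a child of $y$. Since $y$ is critical, the arc chosen for $c$ has its head in $T_y$. By the choice of that arc, so does every arc of $Z$ leaving $T_c$. Hence the arc chosen for $y$ has tail $y$, and therefore $y$ has at most one child. If this child $c$ is also ordinary, then the arc chosen for $c$ is $(c,y)$. Thus the ordinary vertices form paths of the tree, with arcs in both directions between consecutive vertices. By Lemma~\ref{lem:twoway}, each of these paths has at most $12j+1$ vertices.

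There are at most $2\nu+\eta$ non-ordinary vertices. They have at most $4\nu+3\eta$ children, and each of the above paths starts at one of these children. So
\[
z\leq 2\nu+\eta+(12j+1)(4\nu+3\eta)\leq 51j(\nu+\eta).
\]
Since $z\geq s$, we have $4j\sqrt z\leq z/(102j)$, and \eqref{eq:mu} gives $\mu(Z)\geq z/(102j)\geq 2z/s$.
\end{proof}

\subsection{Paths and random signs}\label{sec:random}

The next lemma converts missing arcs into paths.

\begin{lemma}\label{lem:paths}
Let $d,h\geq 2$, let $H$ be a digraph with out-degrees at most $d$, and let $v$ be a vertex. Suppose that every vertex within $2h$ steps of $v$ reaches at least $h$ vertices, itself included. Then $H$ has a subgraph $W$ with the following properties.
\begin{enumerate}
\item[(a)] We have $h\leq|V(W)|<2h$, and $v$ reaches every vertex of $W$ inside $W$.
\item[(b)] If $W$ has $p$ strong components, then exactly $p-1$ arcs of $W$ join distinct components.
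\item[(c)] If $b$ arcs of $H$ have their tail in $W$ but are not arcs of $W$, then $H$ has at least $d^{\,b/d-1}$ paths from $v$ with at most $h$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
We grow a path $P$ from $v$ and a subgraph $W\supseteq P$, both initially reduced to $v$. Let $y$ be the last vertex of $P$. An arc $(y,u)$ is {\em open} if $u\notin V(P)$ and $u$ reaches at least $h$ vertices in $H\setminus V(P)$. Treat the non-open arcs $(y,u)$ one by one, in a fixed order. Add each to $W$, together with the set $R$ of vertices that $u$ reaches in $H\setminus V(P)$ (empty if $u\in V(P)$) and all the arcs with tail in $R$. Then choose an open arc, append it to $P$ and $W$, and repeat. Stop as soon as $W$ has at least $h$ vertices.

An open arc exists whenever we need one. Indeed, $y$ reaches at least $h$ vertices without using the earlier vertices of $P$, and if no arc were open then all these vertices would already be in $W$. The head of an open arc is not yet in $W$, because the vertices of $W$ outside $P$ reach fewer than $h$ vertices in $H\setminus V(P)$. So the process stops, with $P$ of fewer than $h$ steps. As $|R|<h$, we obtain (a).

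A vertex of $R$ reaches at least $h$ vertices in $H$, but fewer in $H\setminus V(P)$. So it reaches $P$ inside $W$, and it lies in the strong component of $y$ in $W$. Hence every component meets $P$, and only arcs of $P$ can join distinct components. This gives (b).

Let $b_1,b_2,\dots$ be the numbers of open arcs at the successive choices of a run. Distinct runs give distinct paths, and the sum of $1/\prod b_i$ over all runs is $1$. So for some run, the number of paths is at least $\prod b_i$. The arcs counted by $b$ are open arcs that were not chosen, or have their tail at the end of $P$. Thus $b\leq\sum(b_i-1)+d$. Since $1\leq b_i\leq d$, the concavity of the logarithm gives $b_i\geq d^{(b_i-1)/d}$, and (c) follows.
\end{proof}

Fix a vertex $v$ and an integer $h$. An arc $e=(y,u)$ of $G^*$ is {\em spanned} by a subgraph $H$ if $H$ contains walks $X$ from $v$ to $y$ and $Y$ from $v$ to $u$, each with at most $h$ steps, such that $|Y|=|X|+|e|$. This is the situation of Lemma~\ref{lem:dead}(b). A {\em chain} of $H$ is a sequence of distinct arcs $e_1,\dots,e_q$ of $H$ such that each $e_i$ is spanned by $H\setminus\{e_i,\dots,e_q\}$. A subsequence of a chain is a chain, and a chain of a subgraph of $H$ is a chain of $H$.

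\begin{lemma}\label{lem:chain}
Let $\mathcal P$ be a non-empty set of paths from $v$ with at most $h$ steps, all with the same length and the same last vertex. Their union has a chain with at least $\log|\mathcal P|$ arcs.
\end{lemma}

\begin{proof}
We use induction on the common length, and may assume that $|\mathcal P|\geq 2$. Let $u$ be the last vertex and let $a_1,\dots,a_g$ be the distinct last arcs, with $a_1$ the most frequent. Deleting $a_1$ from the paths that end with it gives at least $|\mathcal P|/g$ paths. Their union avoids $u$, and by induction it has a chain with at least $\log|\mathcal P|-\log g$ arcs. We append $a_2,\dots,a_g$ to this chain. For $i\geq2$, the arc $a_i$ is spanned by a path ending with $a_i$, deprived of its last arc, and a path ending with $a_1$. Neither uses any of $a_2,\dots,a_g$, because a path enters $u$ only once. So we obtain a chain, and $g-1\geq\log g$.
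\end{proof}

We cannot allow arbitrary arcs to become negative, since this could cut a vertex off from the rest of the digraph. The negative arcs will be taken from a random set $E$, of which we need only the following property.

\begin{definition}
A random subset $E$ of a set $A$ is {\em $\gamma$-spread} if, for every $T\subseteq A$,
\[
\Pr\big(|E\cap T|<\gamma|T|\big)\leq 2\exp(-\gamma|T|).
\]
\end{definition}

\begin{proposition}\label{pro:random}
Let $F$ be a spanning subgraph of $G^*$, let $A$ be a set of arcs of $F$, and let $E$ be a $\gamma$-spread random subset of $A$, where $0<\gamma\leq 1$. Let $a\geq 1$, and let $m$ and $h$ be positive integers with $m\geq 80a\gamma^{-2}\log n$ and $h\leq am$. Mark each arc of $F$ with probability $\varepsilon=\gamma/(8a)$, independently of the other arcs and of $E$. Let $H$ be obtained from $F$ by deleting the marked arcs of $E$.

Call $v$ {\em rich} if $H$ has at least $4^m$ paths from $v$ with at most $h$ steps, and at most $m/2$ arcs outside $A$ lie on such paths. Then, with probability at least $7/8$, for every rich vertex $v$ some deleted arc is spanned by $H$ from $v$.
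\end{proposition}

\begin{proof}
Fix $v$. Call a spanning subgraph of $F$ {\em closed} if it contains every arc of $F$ that it spans. Let $\mathcal L$ be the event that $H$ has a chain with at least $\gamma m/2$ arcs, all in $E$. We bound the probability that $H$ is closed and $\mathcal L$ holds, and then the probability that $v$ is rich and $\mathcal L$ fails.

\medskip
The first bound is a counting argument in the spirit of the sampling lemmas of \cite{KKT95,GW01}. Condition on $E$. Adding spanned arcs to $H$ for as long as possible gives the smallest closed subgraph $\overline H$ containing $H$. Let $K$ be a possible value of $H$ that is closed and has a chain $R\subseteq E$ with $|R|\geq\gamma m/2$. Every $R'\subseteq R$ is a chain of $K$, so $\overline{K\setminus R'}=K$. Hence
\[
\Pr(\overline H=K)\geq\Pr(H=K)\sum_{R'\subseteq R}\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^{|R'|}=\Pr(H=K)\,(1-\varepsilon)^{-|R|}.
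\]
Summing over $K$, we obtain
\begin{equation}\label{eq:closed}
\Pr(H\text{ is closed and }\mathcal L\text{ holds})\leq(1-\varepsilon)^{\gamma m/2}\leq\exp\big(-\gamma^2m/(16a)\big).
\end{equation}

\medskip
Let $\mathcal B$ be the event that $v$ is rich and $\mathcal L$ fails. It depends only on $E$ and $H$. Let $H_0\subseteq H$ be obtained from $F$ by deleting {\em all} the marked arcs; it is independent of $E$. Put
\[
p=(1-\varepsilon)^h\geq\exp(-2\varepsilon h)\geq\exp(-\gamma m/4).
\]
Condition on values of $E$ and $H$ for which $\mathcal B$ holds. The marks outside $E$ are still independent, so each path of $H$ from $v$ with at most $h$ steps lies in $H_0$ with probability at least $p$. The proportion of these paths that lie in $H_0$ is at most $1$ and has mean at least $p$. So it is at least $p/2$ with probability at least $p/2$. Therefore, if $\mathcal C$ is the event that $H_0$ has at least $4^mp/2$ paths from $v$ with at most $h$ steps, then
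\begin{equation}\label{eq:thin}
\Pr(\mathcal B)\leq(2/p)\Pr(\mathcal B\cap\mathcal C).
\end{equation}

These paths have at most $n(h\ell+1)\leq 2hn^2$ possible pairs (last vertex, length). Our hypotheses give $m\geq80$, $4h\leq m^2$ and $n^2\leq 2^{m/40}$, from which $4^mp/2\geq 2hn^2\cdot2^m$ follows. So, by Lemma~\ref{lem:chain}, when $\mathcal C$ holds $H_0$ has a chain of $m$ arcs that lie on these paths. Choose one as a function of $H_0$, and let $T$ be its intersection with $A$. If $\mathcal B$ also holds, then $|T|\geq m/2$ because $v$ is rich, and $|E\cap T|<\gamma m/2\leq\gamma|T|$ because $\mathcal L$ fails. Since $E$ is $\gamma$-spread and independent of $H_0$, we get $\Pr(\mathcal B\cap\mathcal C)\leq 2\exp(-\gamma m/2)$. By \eqref{eq:thin}, $\Pr(\mathcal B)\leq4\exp(-\gamma m/4)$.

\medskip
Together with \eqref{eq:closed}, this shows that the probability that $v$ is rich and $H$ is closed is at most $5\exp(-5\log n)\leq 1/(8n)$. A union bound over $v$ completes the proof.
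\end{proof}

\subsection{Construction of the network}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $s=(408j^2)^2$ and $\Delta=3s$. Set
\[
Q=6s\Delta,\qquad \beta=\frac1{128Q^2},\qquad\gamma=\frac\beta8,\qquad a=16s\Delta,\qquad q=4j\sqrt s.
\]
Let $\Sigma$ be the set of sequences of fewer than $q$ integers of absolute value at most $s\ell$, and set
\[
r=\lceil\log(16n|\Sigma|)\rceil,\qquad m=\max\big(\lceil80a\gamma^{-2}\log n\rceil,\,4rs\Delta\big),\qquad h=am,\qquad\tau=\kappa+10jh\ell.
\]
Since $j\geq2$ and $\log\ell\leq j$, we have $\log|\Sigma|\leq j^{O(1)}$ and $h\leq j^{O(1)}\log n$. We take $C$ large enough, and in particular such that $j^C\geq\Delta$.

If $I$ is a sparse initial component, then $I\cap V$ is $\kappa$-absorbing. Indeed, take a network $g$ of class at most $\kappa$ on $G[I]$, with fixed point $c$. The network $x\mapsto g(x\oplus c)\oplus c$ has the same interaction graph and class, and it fixes $0$. So its vertices of in-degree one copy their in-neighbor, as we require.

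Let $S$ be an inclusion-wise maximal $\tau$-absorbing set, possibly empty. No non-empty $\tau$-absorbing set is disjoint from $S$. In particular $S$ contains the sources of $G$, and every vertex outside $S$ has out-degree at least two in $D$.

\begin{claim}\label{cl:sparse}
Let $Z$ be a strong subgraph of $D\setminus S$ with $z\leq 2h$ vertices. Then either $\mu(Z)\geq1+z/s$, or $z<s$ and $\mu(Z)=1$.
\end{claim}

\begin{subproof}
If $z\geq s$, this follows from Lemma~\ref{lem:missing}. If $z<s$, we only have to exclude $\mu(Z)=0$. If $Z$ has at least $\Delta$ arcs, then some strong spanning subgraph omits at least $\Delta-2z\geq s\geq4j\sqrt z$ of them, and $V(Z)$ is $\tau$-absorbing by Lemma~\ref{lem:extra}. If $Z$ has fewer than $\Delta$ arcs and $\mu(Z)=0$, then $Z$ contains every arc of $G^*$ with tail in $Z$. So $V(Z)=I\cap V$ for an initial component $I$ of cyclomatic number at most $\Delta$, and $V(Z)$ is again $\tau$-absorbing. Both conclusions contradict the choice of $S$.
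\end{subproof}

\medskip
{\em Pockets.} Consider the sets $P\subseteq V\setminus S$ such that $|P|<s$, $D[P]$ is strong, and exactly one arc of $D$ leaves $P$. In the second case of Claim~\ref{cl:sparse}, $V(Z)$ is such a set. Suppose that two such sets $P$ and $P'$ intersect. Some arc leaves $P\cap P'$, since otherwise a terminal component of $D[P\cap P']$ would contradict Claim~\ref{cl:sparse}. The number of arcs leaving a set is submodular, so at most one arc leaves $P\cup P'$. By Claim~\ref{cl:sparse}, $P\cup P'$ is again such a set. The maximal ones are therefore disjoint, and we call them {\em pockets}.

If $P$ is a pocket, then $D[P]$ has at least $2|P|-1$ arcs. So it has an arc $e_P$ such that $D[P]\setminus e_P$ is strong. We call $e_P$ the {\em switch} of $P$. We fix a root of $P$, and call {\em offset of $P$} the offset of $e_P$ with respect to $D[P]\setminus e_P$. Let $F$ be obtained from $D$ by deleting the switches, and let $A$ be the set of arcs of $D$ whose tail is in no pocket.

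\medskip
{\em The set $E$.} We will use the following count twice.
\begin{equation}\label{eq:count}
\parbox{0.86\textwidth}{\em For a vertex $v$ and $b\geq1$, at most $Q^b$ subgraphs $W$ of $D$ have $b$ missing arcs and at most $2sb$ vertices, all reachable from $v$ inside $W$.}
\end{equation}
Indeed, a breadth-first search of $W$ from $v$ scans at most $2s\Delta b$ arcs of $D$, and $W$ is determined by the positions of the missing arcs in this scan. There are at most $\binom{2s\Delta b}{b}\leq Q^b$ possibilities.

A {\em fence} is the set of missing arcs of a strong subgraph $Z$ of $D$ with $\mu(Z)\geq\max(2,|V(Z)|/s)$. By \eqref{eq:count}, a given arc belongs to at most $Q^b$ fences of size $b$. Let $B$ contain each arc of $A$ independently with probability $\beta$. Starting from $B$, and as long as the current set contains a fence, remove one such fence, following a fixed rule. Let $E$ be the set that remains. It contains no fence.

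\begin{claim}\label{cl:spread}
$E$ is a $\gamma$-spread subset of $A$.
\end{claim}

\begin{subproof}
Let $T\subseteq A$ and $t=|T|$. We have $|B\cap T|\leq\beta t/2$ with probability at most $\exp(-\beta t/8)$. Let $N$ be the total size of the removed fences that meet $T$. These fences are disjoint subsets of $B$. Summing over all families of disjoint fences that meet $T$, and assigning to each fence one of its arcs in $T$, we get
\[
\mathbb E[\ee^N]\leq\Big(1+\sum_{b\geq2}(\ee\beta Q)^b\Big)^t\leq\exp(2\ee^2\beta^2Q^2t)\leq\exp(\beta t/8).
\]
So $N\geq\beta t/4$ with probability at most $\exp(-\beta t/8)$. If neither event occurs, then $|E\cap T|\geq\beta t/4\geq\gamma t$.
\end{subproof}

\medskip
{\em The rules.} Let $H$ be the random subgraph of $F$ defined in Proposition~\ref{pro:random}, and give each switch an independent uniformly random sign. The {\em ball} of a vertex is the set of vertices that it reaches in $H$ in at most $3h$ steps. Each of the following properties fails with probability at most $1/8$.
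\begin{itemize}
\item[(P1)] The conclusion of Proposition~\ref{pro:random} holds.
\item[(P2)] Let $W$ be any subgraph of $D$ in which one vertex reaches all the others, with $h\leq|V(W)|\leq2s\mu(W)$. Then at most half of the missing arcs of $W$ are in $B$.
\item[(P3)] Let $v\in V$ and $\sigma\in\Sigma$. If at least $r$ pockets meeting the ball of $v$ have an offset generated by $\sigma$, then one of them has a negative switch. If at least $r$ have an offset not generated by $\sigma$, then one of them has a positive switch.
\end{itemize}
For (P2), \eqref{eq:count} bounds the probability of failure by $n\sum_{b\geq h/(2s)}(2Q\sqrt\beta)^b$, and we have $2Q\sqrt\beta<1/4$ and $h/(2s)\geq\log n+4$. For (P3), the signs are independent of $H$, so the probability of failure is at most $2n|\Sigma|2^{-r}$.

Fix an outcome with these three properties. On $S$, use rules that make $S$ dead at time $\tau$. Outside $S$, use conjunctive rules in which the negative arcs are the arcs of $F\setminus H$ and the negative switches. All the other arcs of $G^*$ with tail outside $S$ are positive. This defines a network whose interaction graph is $G$.

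\begin{claim}\label{cl:few}
If the ball of $v$ avoids $S$ and meets fewer than $2r$ pockets, then $v$ is dead at time $h\ell$.
\end{claim}

\begin{subproof}
We first check that Lemma~\ref{lem:paths} applies to $H$ and $v$, with $d=\Delta$. If not, the ball of $v$ contains a terminal strong component of $H$ with fewer than $h$ vertices. This component contains every pocket $P$ that it meets, because $D[P]\setminus e_P$ is a strong subgraph of $H$. Adding the switches of these pockets, we obtain a strong subgraph $Z$ of $D\setminus S$ whose missing arcs all belong to $E$. In the first case of Claim~\ref{cl:sparse}, these arcs form a fence. In the second case, $Z$ lies in a pocket, and its missing arc is not in $A$. Both are impossible.

Let $W$ be given by Lemma~\ref{lem:paths}, and let $Z_1,\dots,Z_p$ be its strong components. It lies in the ball of $v$, so at most $2rs\leq h/2$ of its vertices are in pockets. By Claim~\ref{cl:sparse}, $\mu(Z_i)\geq1$ for all $i$, and $\mu(Z_i)\geq1+|V(Z_i)|/s$ unless $Z_i$ lies in a pocket. Hence
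\[
\mu(W)=\sum_{i=1}^p\mu(Z_i)-(p-1)\geq\frac{|V(W)|-2rs}{s}\geq\frac{|V(W)|}{2s}\geq8\Delta m.
\]
By (P2), at most half of the missing arcs of $W$ are in $B$, and at most $2r$ of them are switches. The others are arcs of $H$, and there are at least $4\Delta m-2r\geq3\Delta m$ of them. By Lemma~\ref{lem:paths}(c), $H$ has at least $\Delta^{3m-1}\geq4^m$ paths from $v$ with at most $h$ steps. An arc of such a path that is not in $A$ has its tail in a pocket meeting the ball, so there are at most $2rs\Delta\leq m/2$ such arcs. Thus $v$ is rich.

By (P1), some arc of $F\setminus H$ is spanned by $H$ from $v$. The two walks involved lie in the ball, which avoids $S$. So they are positive, the spanned arc is negative, and Lemma~\ref{lem:dead}(b) applies.
\end{subproof}

\begin{claim}\label{cl:all}
Every $v\in V$ is dead at time $\tau+4qh\ell$.
\end{claim}

\begin{subproof}
We construct vertices $v=v_0,v_1,v_2,\dots$, each reached from the previous one by a positive walk with at most $4h$ steps. For $i\geq1$, $v_i$ is the root of a pocket whose switch is positive and whose offset $o_i$ is not generated by $o_1,\dots,o_{i-1}$. Suppose that $v_0,\dots,v_i$ have been constructed. By Lemma~\ref{lem:sums} we have $i<q$, so $\sigma=(o_1,\dots,o_i)$ belongs to $\Sigma$.

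If the ball of $v_i$ meets $S$, then a path of $H$ from $v_i$ to $S$ with the fewest steps is positive, and $v_i$ is dead at time $\tau+3h\ell$. If the ball avoids $S$ and meets fewer than $2r$ pockets, then $v_i$ is dead at time $h\ell$ by Claim~\ref{cl:few}. In both cases we conclude with Lemma~\ref{lem:dead}(a).

Otherwise, (P3) provides a pocket $P$ meeting the ball, of one of two kinds. In either case $v_i$ reaches the root of $P$ by a positive walk with at most $3h+s\leq4h$ steps. If $P$ has a positive switch and an offset not generated by $\sigma$, we take its root as $v_{i+1}$. If $P$ has a negative switch and an offset generated by $\sigma$, consider the positive walk from $v$ through $v_1,\dots,v_i$ to the root of $P$. Take two copies of it, and insert tours of the switches at $v_1,\dots,v_i$, as in the proof of Lemma~\ref{lem:extra}. This gives positive walks $X$ and $Y$ from $v$ to the root of $P$, of length at most $4qh\ell+4js\ell$, such that $|Y|-|X|$ is the offset of $P$. By \eqref{eq:offset}, $v$ is dead at time $4qh\ell+5js\ell\leq\tau+4qh\ell$. Since $i<q$ throughout, the construction must stop.
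\end{subproof}

A vertex of in-degree one repeats the value of a vertex of $V$ with a delay less than $\ell$. Hence $k(G)\leq\kappa+(10j+4q)h\ell+\ell$, which is at most $\kappa+j^C\ell\log n$ if $C$ is large enough.
\end{proof}

The factor $\ell\log n$ in Theorem~\ref{thm:main} cannot be avoided, as the following digraphs show. For $\delta=2$ and $t$ large they are strong and not sparse, so that $\kappa=0$, while $k(G)>\ell\log(n/\ell)$.

\begin{proposition}\label{pro:debruijn}
Let $\delta\geq2$ and $t,\ell\geq1$. Let $G$ be obtained from the de Bruijn digraph of degree $\delta$ on $\delta^t$ vertices by replacing each vertex with a path on $\ell$ vertices, which is entered at its first vertex and left at its last. Then $\ell(G)=\ell$ and $k(G)>t\ell$.
\end{proposition}

\begin{proof}
The equality $\ell(G)=\ell$ is clear. Let $f$ be a network on $G$. We claim that $f^i_v$ is not constant whenever the walks of length $i$ ending at $v$ have distinct first vertices. This holds for $i=0$. For $i>0$, the functions $f^{i-1}_u$, where $u$ ranges over the in-neighbors of $v$, depend on disjoint sets of variables, and by induction none is constant. So together they take all possible values, and the claim follows because $f_v$ is not constant. In the de Bruijn digraph there is exactly one walk of length $t$ from any vertex to any vertex. So the claim applies with $i=t\ell$ to the last vertex of each path.
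\end{proof}

\section{Boolean nilpotent functions of logarithmic class}\label{sec:log}

When all the in-degrees are at least two, we obtain the exact order of magnitude of the worst case.

\begin{theorem}\label{thm:log}
There is a constant $C'$ such that every digraph $G$ with $n$ vertices and minimum in-degree $\delta\geq2$ satisfies
\[
k(G)\leq C'\,\frac{\log n}{\log\delta}.
\]
Conversely, for all $n\geq\delta\geq2$, some digraph with $n$ vertices and minimum in-degree $\delta$ has $k(G)>\log n/\log\delta$.
\end{theorem}

\begin{proof}
For the converse, use Proposition~\ref{pro:debruijn} with $\ell=1$ and $t=\lfloor\log n/\log\delta\rfloor$, and add $n-\delta^t$ vertices of in-degree $\delta$ and out-degree zero. Then $k(G)\geq t+1$ by Proposition~\ref{pro:lower}. For the upper bound, note that $\ell=1$ and $j=2$, and that $G^*$ is the reverse of $G$.

\medskip
{\em Case $\delta<80$.} By Corollary~\ref{cor:main} and Theorem~\ref{thm:main}, it is enough to show that $k(G[I])$ is finite for every initial component $I$. Let $Z=G^*[I]$ and $z=|I|$. Then $Z$ has at least $2z$ arcs. Take a cycle of $Z$, of length $g$, and a root $\rho$ on it. Adding an in-forest and an out-forest rooted on this cycle gives a strong spanning subgraph $Z_0$ with at most $g+2(z-g)$ arcs. So $Z_0$ omits at least $g$ arcs. Hence the offset of some omitted arc $e$ is congruent modulo $g$ to $0$ or to the offset of another omitted arc. Using the cycle and, if necessary, the two tours of that other arc, we obtain closed walks $X$ and $Y$ at $\rho$ that avoid $e$ and satisfy $|Y|-|X|=o(e)$. Make $e$ the only negative arc. By \eqref{eq:offset} and Lemma~\ref{lem:dead}(a), the resulting network on $G[I]$ is nilpotent.

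\medskip
{\em Case $\delta\geq80$.} Let $d=\lfloor\delta/2\rfloor\geq40$. Let $F$ keep $2d$ out-going arcs of $G^*$ at each vertex, grouped into $d$ pairs, and let $A$ be the set of all arcs of $F$. Let $E$ contain one arc of each pair, chosen uniformly and independently. A set $T$ of arcs meets at least $|T|/2$ pairs, so Chernoff's bound shows that $E$ is $\gamma$-spread with $\gamma=1/32$. Let $h$ be the least integer at least $5$ such that
\[
m=\lfloor (h\log d)/4\rfloor\geq80\gamma^{-2}\log n.
\]
Then $h\leq m$, and $h=O(\log n/\log\delta)$ because $\delta\leq n$. Apply Proposition~\ref{pro:random} with $a=1$, and fix $E$ and $H$ for which its conclusion holds.

Let $S$ be a maximal $20h$-absorbing set, and use on $S$ rules that make it dead at time $20h$. Outside $S$, use conjunctive rules whose negative arcs are those of $F\setminus H$. A strong subgraph of $G^*\setminus S$ with $z\leq2h$ vertices has fewer than $10z$ arcs. Otherwise a strong spanning subgraph would omit at least $8z$ arcs, and Lemma~\ref{lem:extra} would contradict the maximality of $S$.

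If $v$ reaches $S$ in $H$ in at most $3h$ steps, then $v$ is dead at time $23h$. Suppose that it does not, and consider the subgraph $H'=F\setminus E$ of $H$, in which all the out-degrees equal $d$. A terminal component of $H'$ with $z$ vertices has $dz\geq10z$ arcs. So none with fewer than $h$ vertices lies within $3h$ steps of $v$, and Lemma~\ref{lem:paths} applies to $H'$. By the previous paragraph and Lemma~\ref{lem:paths}(b), the resulting subgraph $W$ has fewer than $11|V(W)|$ arcs. Hence $b\geq(d-11)h$, and $H'$ has at least
\[
d^{\,(1-11/d)h-1}\geq d^{\,h/2}\geq4^m
\]
paths from $v$ with at most $h$ steps. Thus $v$ is rich, and some arc of $F\setminus H$ is spanned by $H$ from $v$. The two walks involved avoid $S$, so $v$ is dead at time $h$ by Lemma~\ref{lem:dead}(b). We conclude that $k(G)\leq23h$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Up to a polylogarithmic factor, an unsigned digraph can delay the convergence of all its boolean networks in only two ways: by a long path of vertices of in-degree one, or by a sparse initial component. When the minimum in-degree is $\delta\geq2$ neither matters, and the worst case is of order $\log n/\log\delta$. Table~\ref{table} collects the bounds.

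\medskip
We have not determined $k$ on sparse strong digraphs, where it may be infinite, as it is for cycles and for some double cycles \cite{GR16}. Theorem~\ref{thm:main} reduces to these digraphs both the existence question of \cite{GR16} and, up to a polylogarithmic factor, the question of the minimal class. Our constants are very large, and two quantitative questions seem natural. Can the factor $j^C$ in the upper bound of Theorem~\ref{thm:main} be replaced by a constant? Does minimum in-degree two imply $k(G)\leq\log n+O(1)$, as in the three-state case?

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
{\bf Digraphs} & {\bf Lower bound} & {\bf Upper bound}\\\hline\hline
All digraphs & $\max(\ell,\kappa)$ & $\kappa+j^C\ell\log n$\\\hline
Acyclic digraphs & $\ell$ & $O(\ell\log^{C+1}n)$\\\hline
Bounded $\ell$ and finite $k(G)$ & $\log n$ (worst case) & $O(\log n)$\\\hline
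Minimum in-degree $\delta\geq2$ & $\log n/\log\delta$ (worst case) & $O(\log n/\log\delta)$\\\hline
\end{tabular}
\caption{\label{table}Bounds on the minimal class $k(G)$ of a nilpotent boolean network on a digraph with $n$ vertices.}
\end{table}

\end{document}
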